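\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{example}[Theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\kQ}{k\langle\langle Q\rangle\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{Finitely determined binomial potentials are Jacobi-finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hua and Zhou asked whether every rigid potential is Jacobi-finite, and whether an infinite dimensional Jacobian algebra can have a finite dimensional trace space. We answer both questions for binomial potentials, that is, potentials whose cyclic derivatives have at most two terms. These include the potentials of all dimer models, consistent or not, on all compact surfaces. We prove that a binomial potential is Jacobi-finite if and only if its trace space is finite dimensional, if and only if every cycle is nilpotent in its Jacobian algebra.

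As an application, we show that rigidity and Jacobi-finiteness are equivalent for dimer models on oriented surfaces with non-empty boundary, and for planar quivers with potentials.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Quivers with potentials were introduced by Derksen, Weyman and Zelevinsky \cite{DWZ08} as a representation-theoretic model for the mutations of cluster algebras. Two properties of a potential $W$ on a quiver $Q$ are used throughout the theory. One is {\it Jacobi-finiteness}, which means that the Jacobian algebra $\PP(Q,W)$ is finite dimensional. The other is {\it rigidity}, which means that every cycle vanishes in the {\it trace space}, the quotient of $\PP(Q,W)$ by commutators. The first gives Hom-finite cluster categories, and the second guarantees that mutations can be iterated indefinitely.

The two properties often occur together. Labardini-Fragoso proved both for triangulated surfaces with boundary \cite{L09}, and Chang and Zhang proved both for Postnikov diagrams \cite{CZ23}; see \cite{BIRS11,K19} for further rigid potentials. Recently Hua and Zhou showed that, in characteristic zero, a potential is determined up to right equivalence by its terms of bounded length if and only if it is {\it trace-finite}, that is, its trace space is finite dimensional \cite[Theorem 1.1]{HZ26}. They then posed the following problems \cite[Question 1.3]{HZ26}.
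\begin{itemize}
\item[(1)] Is every rigid potential Jacobi-finite?
\item[(2)] Does there exist a trace-finite potential that is not Jacobi-finite?
\end{itemize}

We call a potential {\it binomial} if each of its cyclic derivatives is a linear combination of at most two paths. Such a potential is a sum of faces on a compact surface, with arbitrary non-zero coefficients. The surface may be non-orientable, and it may have boundary, cone points and pinched vertices. Thus the class contains the potentials of plabic graphs, of brane tilings of any genus and of the weighted quiver polyhedra of \cite{B12}, with no consistency condition and no grading. Our main result is the following, see Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\begin{Theorem}\label{thm:A}
Let $W$ be a binomial potential over a field of characteristic zero. The following are equivalent:
\begin{itemize}
\item[(1)] $W$ is Jacobi-finite;
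\item[(2)] $W$ is trace-finite, or equivalently finitely determined;
\item[(3)] every cycle of $Q$ is nilpotent in $\PP(Q,W)$.
\end{itemize}
In particular, every rigid binomial potential is Jacobi-finite.
\end{Theorem}

This settles both problems for binomial potentials, and hence in their mutation classes. We do not settle them for arbitrary potentials.

Note that the theorem is not a general fact about binomial relations. Ivanov-Pogodaev and Kanel-Belov constructed an infinite finitely presented nil semigroup \cite{IK14}. Its contracted semigroup algebra has finitely many monomial and binomial relations and is infinite dimensional, although every word in the generators is nilpotent. Their semigroup is itself made of paths on a two-dimensional complex, modulo moves across the tiles. Theorem \ref{thm:A} shows that this behaviour cannot occur when the relations are the derivatives of a binomial potential.

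For dimer models with boundary we also obtain the converse of problem (1), together with a combinatorial criterion, see Theorem \ref{thm:dimer} and Corollary \ref{cor:planar}. No arrows are frozen here. A {\it closed geodesic} is a cycle which the relations deform into only finitely many cycles, none of which contains the boundary of a face or a zero relation.

\begin{Theorem}\label{thm:B}
Let $(Q,W)$ be a dimer model without loops on a compact connected oriented surface with non-empty boundary. Then $W$ is rigid if and only if it is Jacobi-finite, if and only if there is no closed geodesic.
\end{Theorem}

\begin{corollary}
Let $Q$ be a quiver without loops embedded in the plane, and let $W$ be a linear combination of oriented bounded faces. Then $W$ is rigid if and only if it is Jacobi-finite.
\end{corollary}

The proof of Theorem \ref{thm:A} goes as follows. The paths equivalent to a given reduced path fill out a plane graph, which we call a {\it lens}. If all lenses have bounded width, then we cut a piece out of a long lens and glue its ends together. This gives a finite dimensional representation over a field of Laurent series, whose character detects infinitely many cycles. If lenses can be arbitrarily wide, then the surface is closed, and the planarity of the lenses forces all even powers of a face to survive in the trace space.

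Let us compare this with earlier work. The arguments of \cite{L09,CZ23,K19} concern explicit families of quivers, as does Ladkani's proof that triangulations of closed surfaces give Jacobi-finite potentials which are not rigid \cite{La12}. The structure theory of dimer algebras in \cite{B12,BS23,MR10} mostly concerns consistent models. We borrow several tools. The central element given by the faces is standard, see \cite{B12,MR10}. Pushing a path as far as possible to one side is a technique used by Berggren and Serhiyenko \cite{BS23}. A lens is a semigroup diagram in the sense of \cite{GS97}, and Lemma \ref{lem:order}(2) is a form of classical results on planar lattices \cite{BFR72,KR75}. In the last step of the proof of Theorem \ref{thm:B} we slide the powers of a face to the boundary, as in the rigidity proof of Chang and Zhang \cite{CZ23}.

The paper has three sections. Section \ref{sec:prelim} fixes the notions we need and describes the surface of a binomial potential. Section \ref{sec:main} introduces lenses and proves the main theorem. The applications to finite determinacy and to rigidity are in Section \ref{sec:app}.

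\section*{Conventions}
We work over a field $k$ of characteristic zero. Quivers are finite, and may have loops and $2$-cycles unless stated otherwise. Paths are composed from left to right, and $|p|$ is the length of $p$. Paths and cycles are always directed, and cycles have positive length. A {\it walk} may traverse edges in either direction, and distances in a directed graph are measured by walks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quivers with potentials}
We refer to \cite{DWZ08,HZ26} for details.

\medskip
{\it Jacobian algebras:}
Let $\kQ$ be the complete path algebra of $Q$ and $\m$ its arrow ideal. A {\it potential} $W$ is a possibly infinite linear combination of cycles of length at least two, considered up to rotation. The {\it cyclic derivative} $\partial_a$ with respect to an arrow $a$ sends a cycle $c$ to $\sum_{c=uav}vu$. The {\it Jacobian ideal} $J$ is the closure of the ideal generated by all $\partial_aW$, and the {\it Jacobian algebra} is $\PP=\PP(Q,W)=\kQ/J$.

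\medskip
{\it Trace spaces:}
The {\it trace space} $\Tr(Q,W)$ is the quotient of $\PP$ by the span of the commutators, which is closed by \cite[Section 2.2]{HZ26}. Both $\PP$ and $\Tr(Q,W)$ are quotients of $\kQ$ by closed subspaces. Hence
\begin{equation}\label{eq:sep}
\text{the images of the $\m^N$ have zero intersection in $\PP$ and in $\Tr(Q,W)$.}
\end{equation}
The potential is {\it rigid} if every cycle vanishes in $\Tr(Q,W)$. It is {\it finitely determined} if, for some $N$, every potential congruent to $W$ modulo $\m^{N}$ is the image of $W$ under an automorphism of $\kQ$ fixing the vertices.

\medskip
{\it Persistent cycles:}
We call a cycle $\gamma$ {\it persistent} if $\gamma^n$ is non-zero in $\Tr(Q,W)$ for infinitely many $n$. A {\it trace function} is a $k$-valued function on paths which is supported on finitely many cycles, is invariant under rotation, and whose linear extension vanishes on $u(\partial_aW)v$ for all arrows $a$ and paths $u,v$. A trace function defines a linear form on $\Tr(Q,W)$.

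\begin{lemma}\label{lem:persistent}
\begin{itemize}
\item[(1)] If there is a persistent cycle, then $W$ is not trace-finite.
\item[(2)] Let $\rho:kQ\to M_r(k((s)))$ be a homomorphism of $k$-algebras. Suppose that $\rho(p)$ tends to $0$ in the $s$-adic topology as the length of the path $p$ tends to infinity, and that the continuous extension of $\rho$ kills all $\partial_aW$. Then every cycle $\gamma$ with $\rho(\gamma)$ not nilpotent is persistent.
\end{itemize}
\end{lemma}
\begin{proof}
(1) If $\Tr(Q,W)$ is finite dimensional, then by \eqref{eq:sep} some $\m^N$ has zero image in it.

(2) The continuous map $\tr\circ\rho$ factors through $\Tr(Q,W)$. In characteristic zero, a matrix $A$ with $\tr(A^n)=0$ for all large $n$ is nilpotent.
\end{proof}

\subsection{Binomial potentials}\label{subsec:binomial}
We now attach a surface to a binomial potential.

\medskip
{\it Faces and sides:}
Any potential can be written as
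$$W=\sum_{f\in F}\frac{\nu_f}{m_f}\,c_f^{m_f},\qquad \nu_f\in k^\times,\quad m_f\geqslant1,$$
where no cycle $c_f$ is a proper power and no two of the $c_f^{m_f}$ are rotations of each other. We call the elements of $F$ {\it faces}, and the rotations of the $c_f^{m_f}$ {\it fundamental cycles}. A {\it side} $\sigma$ of an arrow $a$ is an occurrence of $a$ in some $c_f$. Let $ap_\sigma$ be the fundamental cycle starting with this occurrence, and put $\nu_\sigma=\nu_f$. Then
$$\partial_aW=\sum_\sigma\nu_\sigma p_\sigma,$$
where $\sigma$ runs over the sides of $a$. The paths $p_\sigma$ in this sum are non-trivial and pairwise distinct. So $W$ is binomial if and only if every arrow has at most two sides.

{\it From now on $W$ is binomial.} In particular $F$ is finite.

\medskip
{\it Flips:}
If $\sigma$ is the only side of $a$, then $p_\sigma=0$ in $\PP$, and we call $p_\sigma$ a {\it zero relation}. If $a$ has two sides $\sigma,\sigma'$, then the replacement of a path $up_\sigma v$ by $up_{\sigma'}v$ is called a {\it flip}. It multiplies the image of the path in $\PP$ by a non-zero scalar. The {\it flip class} of a path is the set of paths obtained from it by sequences of flips. By \eqref{eq:sep}, a path which is non-zero in $\PP$ has a finite flip class. No member of this class contains a zero relation.

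\medskip
{\it Links and surfaces:}
The {\it link} of a vertex $i$ is the following graph. Its nodes are the heads of the arrows ending at $i$ and the tails of the arrows starting at $i$. Each passage $ab$ of a cycle $c_f$ through $i$, read cyclically, gives an edge between the head of $a$ and the tail of $b$, called a {\it corner}. The corners at $i$ correspond bijectively to the fundamental cycles starting at $i$. Every node has degree at most two, so each component of a link is a segment or a circle. We call $(Q,W)$ {\it unpinched} if all links are connected.

Suppose that $Q$ is connected, $(Q,W)$ is unpinched and $W\neq0$. An arrow without sides would form a connected component of $Q$, so every arrow has a side. Attaching a polygon to $Q$ along each $c_f$ gives a compact connected surface $\Sigma$. Its boundary consists of the arrows with only one side.

\begin{lemma}\label{lem:central}
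In this situation, choose for each vertex $i$ a fundamental cycle $ap_\sigma$ starting at $i$, and put $t_i=\nu_\sigma ap_\sigma\in\PP$. Up to sign, $t_i$ does not depend on the choice, and $t_ia=\pm at_j$ for every arrow $a:i\to j$. In particular $z=\sum_it_i^2$ is central in $\PP$.
\end{lemma}
\begin{proof}
Two adjacent corners give fundamental cycles of the form $ap_\sigma,ap_{\sigma'}$ or $p_\sigma a,p_{\sigma'}a$. The first claim follows from $\nu_\sigma p_\sigma=-\nu_{\sigma'}p_{\sigma'}$ and the connectedness of the link. The second follows from $(ap_\sigma)a=a(p_\sigma a)$.
\end{proof}

{\it Signs:}
Let $\Sigma'\to\Sigma$ be the orientation double cover and $Q'\to Q$ the induced covering of quivers. Faces, fundamental cycles, paths and flips lift to $Q'$, and the links do not change. A face of $\Sigma'$ is {\it positive} if its cycle agrees with the orientation of $\Sigma'$, and {\it negative} otherwise. Sides and corners inherit these signs. An arrow $a$ of $Q'$ has at most one side of each sign, and we denote the corresponding paths by $p_a^+$ and $p_a^-$ when they exist. A flip is {\it positive} if it replaces $p_a^+$ by $p_a^-$, and {\it negative} in the opposite case.

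In each link of $Q'$ we direct the positive corners from the tail node to the head node, and the negative corners from the head node to the tail node. Since signs alternate along a link, this makes the link a directed segment or a directed circle.

\section{Trace spaces of binomial potentials}\label{sec:main}

This section is devoted to the following theorem.

\begin{Theorem}\label{thm:main}
If a binomial potential is not Jacobi-finite, then it has a persistent cycle.
\end{Theorem}

We first reduce to a surface with infinitely many geodesics. We then construct the lens of a geodesic, bound the lengths of paths in it, and treat wide and thin lenses separately.

\subsection{Two reductions}\label{subsec:reductions}
Let $Q^\circ$ be the quiver with the same arrows as $Q$ whose vertices are the components of the links. Every $c_f$ is a cycle of $Q^\circ$, so $W$ defines an unpinched potential $W^\circ$ on $Q^\circ$. Put $\PP^\circ=\PP(Q^\circ,W^\circ)$.

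Two consecutive arrows of a path in $Q$, or two cyclically consecutive arrows of a cycle, form a {\it break} if they are not composable in $Q^\circ$. Cutting at the breaks gives paths of $Q^\circ$, the {\it pieces}. The paths occurring in $\partial_aW$ have no breaks as paths, and they have the same endpoints in $Q^\circ$. So the terms of $u(\partial_aW)v$ have the same breaks, and they differ in only one piece. Note also that a non-trivial path of $Q^\circ$ which vanishes in $\PP^\circ$ vanishes in $\PP$.

\begin{lemma}\label{lem:unpinch}
\begin{itemize}
\item[(1)] A persistent cycle of $(Q^\circ,W^\circ)$ is persistent for $(Q,W)$.
\item[(2)] Let $\gamma$ be a cycle of $Q$ with at least one break, all of whose pieces are non-zero in $\PP^\circ$. Then $\gamma$ is persistent.
\item[(3)] It suffices to prove Theorem \ref{thm:main} when $Q$ is connected, $(Q,W)$ is unpinched and $W\neq0$.
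\end{itemize}
\end{lemma}
\begin{proof}
(1) Send each cycle of $Q$ without breaks to its class in $\Tr(Q^\circ,W^\circ)$, and every other path to $0$. This defines a linear map on $\Tr(Q,W)$, and the claim follows.

(2) Let $\gamma$ have $l$ breaks. By \eqref{eq:sep} and since $k$ is infinite, there is a linear form $\varphi$ on some $\PP^\circ/\m^N$ which is non-zero on every piece of $\gamma$. On a cycle with exactly $nl$ breaks, let $\tau_n$ be the product of the values of $\varphi$ on its pieces. Let $\tau_n$ vanish on all other paths. Then $\tau_n$ is a trace function and $\tau_n(\gamma^n)\neq0$.

(3) Let $\PP$ be infinite dimensional. If $\PP^\circ$ is infinite dimensional, then so is the Jacobian algebra of a connected component of $Q^\circ$. The potential of this component is non-zero, since otherwise the component is a single arrow between two distinct vertices. We conclude by (1).

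If $\PP^\circ$ is finite dimensional, then the pieces of the paths which are non-zero in $\PP$ have bounded length. So there is a non-zero path $q_1\cdots q_N$ whose number $N$ of pieces exceeds the number of vertices of $Q^\circ$. Choose $i<j$ such that $q_i$ and $q_j$ start at the same vertex of $Q^\circ$. Then $q_i\cdots q_{j-1}$ is a cycle of $Q$ with a break between $q_{j-1}$ and $q_i$. It is persistent by (2).
\end{proof}

For the rest of this section we assume the conditions in (3). We denote by $D$ the maximal length of a fundamental cycle.

\begin{definition}
A path is a {\it geodesic} if it is non-zero in $\PP$ and no member of its flip class contains a fundamental cycle as a subpath. We use the same word for its lifts to $Q'$.
\end{definition}

Subpaths of a geodesic and members of its flip class are again geodesics.

\begin{lemma}\label{lem:few}
If $\PP$ is infinite dimensional and there are only finitely many geodesics, then some fundamental cycle is persistent.
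\end{lemma}
\begin{proof}
Let $p$ be a non-zero path starting at $i$. If $p$ is not a geodesic, then by Lemma \ref{lem:central} it is a scalar multiple of $t_ip'$ for some path $p'$. We repeat this with $p'$. By \eqref{eq:sep} the process stops, so $p$ is a scalar multiple of $t_i^nq$ for a geodesic $q$.

Let $V$ be the finite dimensional span of all $q$ and $t_iq$, with $q$ a geodesic. The multiplication map $k[[z]]\otimes V\to\PP$ has dense image. A continuous linear map of pseudo-compact spaces has closed image, see \cite[Section 2.2]{HZ26}. So $\PP$ is a finitely generated $k[[z]]$-module. For the same reason $z\PP$ is closed. It has finite codimension, so it contains a power of $\m$.

The quotient of $\PP$ by its $k[[z]]$-torsion is free of finite rank $r\geqslant1$. Left multiplication on this quotient gives a continuous homomorphism $\rho:\PP\to M_r(k[[s]])$ with $\rho(z)=s$. Since $z^n=\sum_it_i^{2n}$, some $\rho(t_i)$ is not nilpotent. Now apply Lemma \ref{lem:persistent}(2).
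\end{proof}

\subsection{Lenses}
In the next definition we allow bi-infinite paths, which are needed only in Section \ref{sec:app}.

\begin{definition}
A {\it sweep} is a sequence $\omega_0,\dots,\omega_r$ of non-trivial finite paths, or of bi-infinite paths, in $Q'$ with the following properties.
\begin{itemize}
\item[(S1)] Each $\omega_{j+1}$ is obtained from $\omega_j$ by one positive flip. In the bi-infinite case we allow simultaneous positive flips of a family of subpaths, no two of which overlap or are adjacent.
\item[(S2)] No $\omega_j$ contains a fundamental cycle. In the finite case we require more strongly that there are arrows $b,b'$ such that all $b\omega_jb'$ are paths containing no fundamental cycle.
\item[(S3)] The path $\omega_0$ contains no $p_a^-$, and $\omega_r$ contains no $p_a^+$.
\end{itemize}
\end{definition}

The {\it lens} $\Lambda$ of a sweep is a directed graph whose edges are labelled by arrows of $Q'$. We start with a directed line labelled $\omega_0$. For each flip of a subpath labelled $p_a^+$, we attach a new path labelled $p_a^-$ with the same two endpoints. These two paths are the {\it positive side} and the {\it negative side} of a {\it cell} of type $a$. In this way every $\omega_j$ becomes a path in $\Lambda$.

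The lens has no cycles. Each edge outside $\omega_r$ lies on the positive side of exactly one cell, and each edge outside $\omega_0$ lies on the negative side of exactly one cell. A vertex is {\it inner} if it lies neither on $\omega_0$ nor on $\omega_r$. We obtain a larger graph $\widehat\Lambda$ by adding, for each cell of type $a$, a {\it return edge} labelled $a$ from the last vertex of the cell to its first vertex. Either side of a cell forms with the return edge a cycle labelled by a fundamental cycle.

\begin{lemma}\label{lem:local}
Let $x$ be a vertex of a lens, lying over the vertex $i$ of $Q'$.
\begin{itemize}
\item[(1)] The labelling maps the ends of edges of $\widehat\Lambda$ at $x$ injectively to the nodes of the link of $i$.
\item[(2)] If $x$ is inner, then this map is bijective and the link is a circle. Moreover, every fundamental cycle at $i$ lifts to a cycle of $\widehat\Lambda$ at $x$ with exactly one return edge.
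\item[(3)] Every path of $\Lambda$ labelled $p_a^+$ (resp.\ $p_a^-$) is the positive (resp.\ negative) side of a cell of type $a$. In particular no path of $\Lambda$ is labelled by a zero relation.
\end{itemize}
\end{lemma}
\begin{proof}
(1) As long as $\omega_j$ passes through $x$, we place two markers on the link of $i$. The marker $\iota$ is at the head of the arrow by which $\omega_j$ enters $x$, and the marker $o$ is at the tail of the arrow by which it leaves. At the endpoints of a finite sweep we use $b$ and $b'$ for the missing arrow.

A flip of a subpath $p_a^+$ starting at $x$ moves $o$ two steps forward, over the head of $a$. A flip of a subpath $p_a^+$ ending at $x$ moves $\iota$ two steps backward, over the tail of $a$. Apart from $b$ and $b'$, the ends of edges of $\widehat\Lambda$ at $x$ correspond to the initial positions of the markers and to the steps they make.

A marker never passes over the other one, for then the current path would contain $ap_a^+$ or $p_a^+a$, against (S2). It cannot land on the other one either, as one is at a head and the other at a tail. Suppose that the link contains a directed arc from the initial position of $o$ to that of $\iota$. Then the markers approach each other along this arc without meeting. If there is no such arc, then the link is a segment and the markers move apart. In both cases no node is visited twice.

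(2) An inner vertex first appears in the interior of a negative side, and last appears in the interior of a positive side. So initially a negative corner leads from $\iota$ to $o$, and finally a positive corner leads from $o$ to $\iota$. These two corners and the steps of the markers form a circle, which must be the whole link. Each of its corners is the corner at $x$ of a cycle formed by a side of a cell and the return edge.

(3) Let $\pi$ be labelled $p_a^+$. By (S3) it is not a subpath of $\omega_r$, so one of its edges $e$ lies on the positive side of a cell. Let $C$ be the cycle formed by this side and the return edge. The labels of both $\pi$ and $C$ run along the unique positive face containing the label of $e$. By (1), $\pi$ follows $C$ in both directions from $e$. Since $\pi$ contains no return edge and $|\pi|=|C|-1$, it is the positive side of the cell. The negative case is symmetric.
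\end{proof}

\begin{lemma}\label{lem:sweep}
Let $bpb'$ be a geodesic in $Q'$, where $b,b'$ are arrows and $p$ is non-trivial. Then there is a sweep whose paths belong to the flip class of $p$.
\end{lemma}
\begin{proof}
Suppose that the flip class of $p$ admits an infinite sequence of positive flips. The class is finite, so there is a least $l\geqslant0$ such that infinitely many of the flipped subpaths start after exactly $l$ arrows. From some time on the first $l$ arrows do not change. At the vertex following them, the marker $\iota$ of the previous proof stays fixed, while $o$ moves forward infinitely often. So the link is a circle and $o$ passes over $\iota$. This produces a fundamental cycle in a member of the flip class of $bpb'$, a contradiction. In the same way there is no infinite sequence of negative flips.

We apply negative flips to $p$ as long as possible and call the result $\omega_0$. We then apply positive flips as long as possible and obtain $\omega_1,\dots,\omega_r$. Condition (S2) holds because $bpb'$ is a geodesic, and (S3) holds because no $\omega_j$ contains a zero relation.
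\end{proof}

We call the lens of such a sweep a {\it geodesic lens}. It has a unique source $x_-$ and a unique sink $x_+$, and every vertex lies on a path from $x_-$ to $x_+$. We draw it in the plane by attaching each new cell on the same side of the current path. Then the bounded regions are the cells, and the unbounded region is bounded by $\omega_0$ and $\omega_r$.

\subsection{Lengths of paths in a lens}
For vertices of a geodesic lens we write $x\leqslant y$ if there is a path from $x$ to $y$.

\begin{lemma}\label{lem:order}
Let $\Lambda$ be a geodesic lens.
\begin{itemize}
\item[(1)] Any two paths of $\Lambda$ with the same endpoints have labels in the same flip class.
\item[(2)] Any two vertices have a least upper bound. There are linear orders $\leqslant_1$ and $\leqslant_2$ on the vertices such that $x\leqslant y$ if and only if $x\leqslant_1y$ and $x\leqslant_2y$.
\end{itemize}
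\end{lemma}
\begin{proof}
We attach the cells one at a time and argue by induction. Both statements are clear for a line. Suppose that the last cell is attached from $x$ to $y$, and that its negative side has interior vertices $z_1<\dots<z_l$.

(1) The vertices $z_i$ have one incoming and one outgoing edge. After removing common initial and final segments of the two paths, we may assume that neither endpoint is a $z_i$. Then each path either contains the new side or uses none of its edges. We replace the new side by the positive side of the cell and apply induction.

(2) The order on the old vertices does not change. For an old vertex $u$ we have $u<z_i$ if and only if $u\leqslant x$, and $u>z_i$ if and only if $u\geqslant y$. Hence least upper bounds of old vertices do not change, while $u\vee z_i$ is $z_i$ if $u\leqslant x$, and is $u\vee y$ otherwise.

For the linear orders we add the following to the induction hypothesis: for $v$ on the current path $\omega_j$ and any $u$,
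$$u\geqslant_1v\iff u\geqslant v,\qquad u\leqslant_2v\iff u\leqslant v.$$
Insert $z_1,\dots,z_l$ immediately before $y$ in $\leqslant_1$, and immediately after $x$ in $\leqslant_2$. Both orders still extend $\leqslant$. The hypothesis for $y$ and for $x$ gives the two equivalences for $v=z_i$, and these show that $\leqslant$ is still the intersection of the two orders. An old vertex $v$ on the new current path satisfies $v\leqslant x$ or $v\geqslant y$. So it is comparable with every $z_i$, and the equivalences remain true for $v$.
\end{proof}

By Lemmas \ref{lem:local}(3) and \ref{lem:order}(1), the labels of the paths from $x_-$ to $x_+$ form exactly the flip class of $p$. In particular every path of $\Lambda$ is labelled by a geodesic, and $\Lambda$ has at least $|p|$ edges.

The next lemma is the key estimate. It is used for both wide and thin lenses.

\begin{lemma}\label{lem:key}
For every $n$ there is a number $B_n$, depending only on $n$ and $(Q,W)$, such that the following hold in every geodesic lens $\Lambda$.
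\begin{itemize}
\item[(1)] A cycle of $\widehat\Lambda$ with at most $n$ return edges, counted with multiplicity, has length at most $B_n$.
\item[(2)] A path of $\Lambda$ whose endpoints are at distance at most $n$ in $\Lambda$ has length at most $B_n$.
\end{itemize}
\end{lemma}
\begin{proof}
We claim that there are numbers $B(n,l)$ with the following property. Let $(u_i,v_i)$, $i\in\Z/n$, be pairs of vertices such that for each $i$ there is a path of length at most $l$ from $u_i$ to $v_i$, and $u_i\leqslant v_{i+1}$. Then for each $i$, every path from $u_i$ to $v_{i+1}$ has length at most $B(n,l)$. We prove this by induction on $n$.

For $n=1$ it follows from Lemma \ref{lem:order}(1), since there are finitely many geodesics of length at most $l$ and each has a finite flip class.

For $n=2$ put $y=u_0\vee u_1$. Then $u_i\leqslant y\leqslant v_i$, so all paths from $u_i$ to $y$ and from $y$ to $v_i$ have length at most $B(1,l)$. We can take $B(2,l)=B(1,2B(1,l))$.

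Let $n\geqslant3$. Choose $i$ such that $u_i$ is largest among the $u_j$ in the order $\leqslant_1$. Then $u_j\leqslant_1v_i$ and $u_j\leqslant_1v_{i+1}$ for all $j$. If $v_i\leqslant_2v_{i+1}$, then $u_{i-1}\leqslant_2v_{i+1}$, and so $u_{i-1}\leqslant v_{i+1}$. Otherwise $u_{i+1}\leqslant_2v_i$, and so $u_{i+1}\leqslant v_i$. After a cyclic shift of the indices, we have in both cases $u_0\leqslant v_j$ for some $2\leqslant j\leqslant n-1$. We first apply induction to the pairs
$$(u_0,v_0),\ (u_j,v_j),\ \dots,\ (u_{n-1},v_{n-1}).$$
This bounds the paths from $u_i$ to $v_{i+1}$ for $j\leqslant i\leqslant n-1$, and also the paths from $u_0$ to $v_j$. So we may apply induction, with a larger $l$, to the pairs
$$(u_0,v_j),\ (u_1,v_1),\ \dots,\ (u_{j-1},v_{j-1}).$$
This bounds the remaining paths and proves the claim.

For (1), let the successive return edges of the cycle go from $v_i$ to $u_i$. There is at least one, as $\Lambda$ has no cycles. The claim applies with $l=D$.

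For (2), we may assume that the path is non-trivial. Close it up by a walk of length at most $n$, and let the successive edges traversed backwards by this walk be $u_i\to v_i$. Again there is at least one. The claim applies with $l=1$, and the given path is part of a path from some $u_i$ to $v_{i+1}$.
\end{proof}

\subsection{Wide lenses}
The {\it width} of a geodesic lens is the largest distance in $\Lambda$ from a vertex to $\omega_0\cup\omega_r$.

\begin{proposition}\label{prop:wide}
If there are geodesic lenses of arbitrarily large width, then every fundamental cycle is persistent.
\end{proposition}
\begin{proof}
Fix a fundamental cycle $c$ of $Q$, starting at $i_0$. Let $G$ be the quotient of the fundamental group of the graph $Q$ at $i_0$ by all fundamental cycles. The proof has three steps.

\medskip
{\bf Step 1:} {\it The surface $\Sigma$ is closed and $G$ is infinite.}

Let $x$ be a vertex of a geodesic lens at distance greater than $R$ from $\omega_0\cup\omega_r$, where $R$ may be taken as large as we wish. The endpoints of a return edge are at distance at most $D$ in $\Lambda$. So by Lemma \ref{lem:local}(2), every walk in $Q$ of length at most $R/D$ starting at the image of $x$ has a unique lift to $\widehat\Lambda$ starting at $x$, and this lift meets only inner vertices. As $Q$ is connected, all links are circles, and $\Sigma$ is closed. After moving $x$ by a bounded distance, we may assume that it lies over $i_0$.

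A closed walk at $i_0$ which is trivial in $G$ can be turned into the trivial walk by finitely many insertions and deletions of backtracks, fundamental cycles and their inverses. By Lemma \ref{lem:local}(2), its lift at $x$ is therefore closed as soon as $R$ is large enough.

Suppose that $G$ is finite. Let $N$ be the number of vertices of the covering of $Q$ with group $G$. For large $R$ there is a path of length $N$ in $\Lambda$ starting at $x$. Its image in $Q$, lifted to this covering, repeats a vertex. So the image has an initial segment $uv$, with $v$ a cycle, such that $uvu^{-1}$ is trivial in $G$. There are only finitely many such pairs $(u,v)$ with $|uv|\leqslant N$. Hence for large $R$ the subpath over $v$ is closed. This is impossible, as $\Lambda$ has no cycles.

\medskip
{\bf Step 2:} {\it For $n\geqslant1$, the set $\mathcal C_n$ of cycles obtained from $c^{2n}$ by flips and rotations is finite.}

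Let $C\in\mathcal C_n$, and fix a finite sequence of flips and rotations leading from $c^{2n}$ to $C$. We take $R$ so large that all the lifts below meet only inner vertices. The cycle $c^{2n}$ lifts to a cycle of $\widehat\Lambda$ with $2n$ return edges. The existence of such a lift is clearly preserved by rotations.

Consider a flip replacing $p_\sigma$ by $p_{\sigma'}$, where $\sigma,\sigma'$ are the sides of $a$. Let $y$ be the first vertex of the lift of $p_\sigma$. By Lemma \ref{lem:local}(2), both $p_\sigma a$ and $p_{\sigma'}a$ lift to cycles at $y$ with one return edge, and these cycles have the same last edge. Hence the lifts of $p_\sigma$ and $p_{\sigma'}$ have the same endpoint and the same number of return edges.

It follows that $C$ lifts to a cycle with $2n$ return edges. By Lemma \ref{lem:key}(1) we get $|C|\leqslant B_{2n}$, a bound which does not depend on the lens.

\medskip
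{\bf Step 3:} {\it There is a trace function with support $\mathcal C_n$.}

Regard $\Sigma$ as a closed $2$-orbifold with a cone point of order $m_f$ in each face $f$. Its orbifold fundamental group is $G$. The universal cover of a closed $2$-orbifold with infinite fundamental group is a plane \cite[Section 2]{S83}. The preimage $\widetilde Q$ of $Q$ tiles this plane by polygons $f$, whose directed boundaries $\partial f$ are lifts of fundamental cycles. Each polygon inherits the coefficient $\nu_f$ of its image. Orient the plane, and put $\varepsilon_f=\pm1$ according as $\partial f$ agrees with the orientation or not.

As a $1$-chain, a cycle of $\widetilde Q$ is uniquely a finite sum $\sum_fn_f\partial f$. We define its degree to be $\sum_fn_f$, and we put
$$\mu=\prod_f(\varepsilon_f\nu_f)^{-n_f}\in k^\times.$$
A deck transformation either preserves all $\varepsilon_f$ or reverses all of them. So it preserves the degree, and it preserves $\mu$ when the degree is even.

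If $C=up_\sigma v$ and $C'=up_{\sigma'}v$ are cycles of $\widetilde Q$ related by a flip, then $C-C'=\partial f-\partial f'$ with $\varepsilon_f=-\varepsilon_{f'}$. So they have the same degree, and
$$\nu_\sigma\mu(C)+\nu_{\sigma'}\mu(C')=0.$$
Thus every member of $\mathcal C_n$ lifts to cycles of degree $2n$, and $\mu$ is a well defined function on $\mathcal C_n$, invariant under rotation. Extend it by zero. There are no zero relations, since $\Sigma$ is closed. By Step 2 we obtain a trace function, and it is non-zero on $c^{2n}$. Hence $c$ is persistent.
\end{proof}

\subsection{Thin lenses}

\begin{proposition}\label{prop:thin}
Suppose that there are infinitely many geodesics, and that all geodesic lenses have width at most $w$. Then there is a persistent cycle.
\end{proposition}
\begin{proof}
All constants below depend only on $(Q,W)$ and $w$. Let $\Lambda$ be a geodesic lens. By Lemma \ref{lem:local}(1) its vertices have degree at most $\Delta$, where $\Delta$ is twice the number of arrows of $Q$. The {\it level} $h(x)$ of a vertex $x$ is its distance from $x_-$. Put $H=h(x_+)$.

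\medskip
{\bf Step 1:} {\it There is a constant $d$ such that any two vertices of the same level are at distance at most $d$. Moreover $H$ is unbounded as $\Lambda$ varies.}

Fix a shortest walk $g_0,\dots,g_H$ from $x_-$ to $x_+$. Draw an auxiliary edge $e_\infty$ from $x_-$ to $x_+$ in the unbounded region. It divides this region into two regions, one along $\omega_0$ and one along $\omega_r$. Any simple walk in $\Lambda$ from $x_-$ to $x_+$ forms with $e_\infty$ a Jordan curve separating them. So it has a vertex in common with every walk in $\Lambda$ from $\omega_0$ to $\omega_r$.

Let $0\leqslant j<H$, and let $A$ be the component of $x_+$ in the full subgraph on the vertices of level greater than $j$. The complement of $A$ is connected as well. So the edges between $A$ and its complement, including $e_\infty$, form a minimal cut. In a connected plane graph a minimal cut is dual to a circuit, see \cite[Section 4.6]{D17}. We obtain edges $e_0,\dots,e_l$ of $\Lambda$, each joining the levels $j$ and $j+1$, such that $e_0$ lies on $\omega_0$, the edge $e_l$ lies on $\omega_r$, and consecutive edges lie on a common cell.

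Among their endpoints of level $j$, let $y$ be the last one within distance $w$ of $\omega_0$. Then $y$ is within distance $d_1=w+D$ of $\omega_r$. So the ball of radius $d_1$ around $y$ contains a walk from $\omega_0$ to $\omega_r$. Therefore it contains some $g_i$, necessarily with $|i-j|\leqslant d_1$, and it meets every path from $x_-$ to $x_+$.

Let $\pi$ be a path from $x_-$ to $x_+$. By the above, for each $0\leqslant j\leqslant H$ it has a vertex $x_j$ within distance $3d_1$ of $g_j$. We take $x_0=x_-$ and $x_H=x_+$. By Lemma \ref{lem:key}(2), the part of $\pi$ between $x_j$ and $x_{j+1}$, in whichever order they occur, has length at most $B_{6d_1+1}$. These parts cover $\pi$. So every vertex $x$ of $\Lambda$ is within distance $d_2=3d_1+B_{6d_1+1}$ of some $g_j$, and then $|h(x)-j|\leqslant d_2$. We can take $d=4d_2$.

It follows that the number of vertices of each level is bounded, and that all levels are at most $H+d_2$. There are arbitrarily long geodesics, so there are geodesic lenses with arbitrarily many edges. Hence $H$ is unbounded.

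\medskip
{\bf Step 2:} {\it Local properties of $\Lambda$.}

By Lemma \ref{lem:local}, the cells can be recognized from the labels: they are the pairs of paths with the same endpoints labelled $p_a^+$ and $p_a^-$. Call an edge {\it free} if it lies on exactly one cell. A {\it chain} is a sequence of cells in which consecutive cells share an edge. The lens has the following properties.
\begin{itemize}
\item[(a)] The edges leaving a vertex have distinct labels, and there is at least one unless the vertex is $x_+$.
\item[(b)] Every path labelled $p_a^\pm$ is a side of a cell.
\item[(c)] A path of length $B_d+1$ ends at a higher level than it starts.
\item[(d)] The two sides of a cell have no common edge, and every edge lies on at most two cells. Every cell is joined to a cell with a free edge by a chain of at most $(w+1)\Delta$ cells.
\end{itemize}
Properties (a) and (b) follow from Lemma \ref{lem:local}. For (c), take a path from $x$ to $y$ with $h(y)\leqslant h(x)$. A path from $x_-$ to $x$ has a vertex $x'$ of level $h(y)$. The resulting path from $x'$ to $y$ has length at most $B_d$, by Step 1 and Lemma \ref{lem:key}(2). For the last part of (d), take a shortest walk from a vertex of the cell to $\omega_0\cup\omega_r$. Pass through the regions around the successive vertices of this walk, until the unbounded region is reached.

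\medskip
{\bf Step 3:} {\it A periodic graph with the same local properties.}

Fix an integer $R>B_d+1+((w+1)\Delta+2)D$. Let $S_j$ be the full subgraph of $\Lambda$ on the vertices with $|h-j|\leqslant R$. By Step 1, the labelled graphs $S_j$, together with the function $h-j$, fall into finitely many isomorphism types as $\Lambda$ and $j$ vary. Since $H$ is unbounded, we find a lens and integers $j,j'$ with
$$R<j,\qquad j+2R<j',\qquad j'+R<H,$$
together with an isomorphism $S_j\to S_{j'}$ which preserves labels and raises levels by $T=j'-j$.

For each $n\in\Z$ take a copy of the full subgraph on the levels from $j-R$ to $j'+R$, and add $nT$ to its levels. Identify $S_{j'}$ in the $n$-th copy with $S_j$ in the $(n+1)$-st copy. We obtain a labelled graph $\Gamma$ with a level function and a free action of $\Z$. Any $2R+1$ consecutive levels of $\Gamma$ lie in a single copy, and the copies do not contain $x_+$. Properties (a)--(d) can be checked within distance $R$ of a vertex. So they hold in $\Gamma$, where now every vertex has an outgoing edge.

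The quotient $\overline\Gamma=\Gamma/\Z$ is finite. We define its cells to be the orbits of the cells of $\Gamma$. Since $T>2D$, each cell embeds in $\overline\Gamma$, and (a), (b) and (d) hold in $\overline\Gamma$. For an edge $e$ of $\overline\Gamma$, let $\delta(e)\in\{-1,0,1\}$ be the change of level along a lift of $e$.

\medskip
{\bf Step 4:} {\it A representation.}

We choose weights $\kappa(e)\in k^\times$ on the edges of $\overline\Gamma$, extended multiplicatively to paths, such that
\begin{equation}\label{eq:weights}
\nu_\sigma\kappa(\pi)+\nu_{\sigma'}\kappa(\pi')=0
\end{equation}
whenever the sides $\pi,\pi'$ of a cell lie over $p_\sigma,p_{\sigma'}$. To do so, treat the cells in order of decreasing chain distance from the cells with a free edge. By (d), each cell has an edge which is free or is shared only with a cell to be treated later. We solve \eqref{eq:weights} by changing the weight of that edge.

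Let $V$ be the $k((s))$-vector space with basis the vertices of $\overline\Gamma$. We make it a right $kQ$-module. A vertex of $Q$ acts as the projection onto the span of the vertices over it. An arrow $a$ acts by
$$x\cdot a=\kappa(e)s^{\delta(e)}y$$
if there is an edge $e:x\to y$ over $a$, and by $x\cdot a=0$ otherwise. Such an edge is unique by (a).

The two sides of a cell have the same endpoints and the same change of level. So (b) and \eqref{eq:weights} show that every $\partial_aW$ acts as zero. By (c), a path of length $n$ acts by a matrix whose entries have $s$-adic valuation at least $\lfloor n/(B_d+1)\rfloor-B_d$.

Finally, every vertex of the finite graph $\overline\Gamma$ has an outgoing edge, so $\overline\Gamma$ contains a cycle. If $x$ is its first vertex and $\gamma$ is its image in $Q$, then $x\cdot\gamma$ is a non-zero multiple of $x$. By Lemma \ref{lem:persistent}(2), $\gamma$ is persistent.
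\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:unpinch} we may assume that $Q$ is connected, $(Q,W)$ is unpinched and $W\neq0$. If there are finitely many geodesics, we apply Lemma \ref{lem:few}. Otherwise we apply Proposition \ref{prop:wide} or Proposition \ref{prop:thin}, according as the widths of the geodesic lenses are unbounded or bounded.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Finite determinacy}
We can now prove Theorem \ref{thm:A}.

\begin{corollary}\label{cor:main}
For a binomial potential, the following are equivalent: it is Jacobi-finite; it is trace-finite; it is finitely determined; every cycle is nilpotent in its Jacobian algebra. A rigid binomial potential has all these properties.
\end{corollary}
\begin{proof}
Trace-finiteness and finite determinacy are equivalent for all potentials by \cite[Theorem 1.1]{HZ26}. If $\PP$ is finite dimensional, then so is its trace space, and $\m$ is nilpotent in $\PP$ by \eqref{eq:sep}. Otherwise Theorem \ref{thm:main} gives a persistent cycle. This cycle is not nilpotent, and $W$ is not trace-finite by Lemma \ref{lem:persistent}(1). The trace space of a rigid potential is spanned by the vertices.
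\end{proof}

\begin{remark}
For reduced quivers with potentials without loops, right equivalences and mutations preserve Jacobi-finiteness and the dimension of the trace space \cite[Section 6]{DWZ08}. So trace-finiteness and Jacobi-finiteness are equivalent throughout the mutation class of a binomial potential, whose other members need not be binomial.
\end{remark}

\subsection{Rigidity of dimer models}
By a {\it dimer model with boundary} we mean a quiver $Q$ without loops which is the $1$-skeleton of a cell decomposition of a compact connected oriented surface $\Sigma$ with non-empty boundary, such that every $2$-cell is bounded by a cycle. Its potential $W$ is any linear combination of these cycles with non-zero coefficients. An arrow has at most one side of each sign. So $W$ is binomial and unpinched, all $m_f$ equal $1$, and the arrows of a fundamental cycle are pairwise distinct.

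\begin{definition}
A cycle is a {\it closed geodesic} if the set of cycles obtained from it by flips and rotations is finite, and no member of this set contains a fundamental cycle or a zero relation.
\end{definition}

\begin{Theorem}\label{thm:dimer}
For a dimer model with boundary, the following are equivalent:
\begin{itemize}
\item[(1)] $W$ is rigid;
\item[(2)] $W$ is Jacobi-finite;
\item[(3)] there is no closed geodesic.
\end{itemize}
\end{Theorem}
\begin{proof}
Treat the faces in order of decreasing chain distance from the boundary arrows, and rescale one arrow of each, as in Step 4 above. In this way we may assume that the positive faces have coefficient $1$ and the negative faces have coefficient $-1$. Then flips do not change the image of a path in $\PP$. Since $\Sigma$ is oriented, we identify $Q$ with one of the two components of $Q'$.

\medskip
{\bf Step 1:} (1) implies (2) by Corollary \ref{cor:main}.

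\medskip
{\bf Step 2:} (2) implies (3). Suppose that there is a closed geodesic. A positive flip subtracts from a cycle, viewed as a $1$-chain, the boundary of the sum of two faces oriented like $\Sigma$. Since $H_2(\Sigma,\Z)=0$, a sequence of positive flips and rotations which contains a flip never returns to its initial cycle. The same holds for negative flips. As there are only finitely many cycles available, we find closed geodesics $\gamma_0,\dots,\gamma_r$, each obtained from the previous one by a rotation and a positive flip, such that no rotation of $\gamma_0$ contains a $p_a^-$ and no rotation of $\gamma_r$ contains a $p_a^+$.

Let $\omega_j$ be the bi-infinite periodic path $\cdots\gamma_j\gamma_j\cdots$. A subpath of $\omega_j$ with pairwise distinct arrows is a subpath of a rotation of $\gamma_j$. This gives (S2) and (S3). As $Q$ has no loops, $p_a^+$ is not a cycle. So a flipped subpath is shorter than $\gamma_j$, and its translates in $\omega_j$ neither overlap nor are adjacent. This gives (S1). Let $\Lambda$ be the lens of this sweep.

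Fix $n\geqslant 1$ and a subpath of $\omega_0$ labelled $\gamma_0^n$. By Lemma \ref{lem:local}(3), every member of the flip class of $\gamma_0^n$ labels a path $\pi$ of $\Lambda$ with the same endpoints, and so contains no zero relation. In $\pi$ we replace the negative sides attached in the last stage of the sweep by the corresponding positive sides, then those attached in the stage before, and so on. Each stage divides the length by at most $D$, and we end with the chosen subpath of $\omega_0$. Hence $|\pi|\leqslant D^rn|\gamma_0|$, and the flip class of $\gamma_0^n$ is finite.

The sum of the coefficients of the paths in this class is a continuous linear form on $\kQ$ which vanishes on $J$. So $\gamma_0^n\neq0$ in $\PP$ for all $n$, and $W$ is not Jacobi-finite.

\medskip
{\bf Step 3:} (3) implies (1). With our normalization, the proof of Lemma \ref{lem:central} shows that all fundamental cycles at a vertex $i$ define the same element $t_i$ of $\PP$, and that $t=\sum_it_i$ is central. So $t$ acts on $\Tr(Q,W)$. Let $n\geqslant1$. For an arrow $a:i\to j$, the cycles $(ap_\sigma)^n$ and $(p_\sigma a)^n$ are rotations of each other. Hence the class of $t_i^n$ in $\Tr(Q,W)$ does not depend on $i$. It is zero, because $t_i=0$ when $i$ lies on the boundary.

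Suppose that a cycle $\gamma$ has non-zero class $[\gamma]$ in $\Tr(Q,W)$. All cycles obtained from it by flips and rotations have the same class. So none contains a zero relation, and by \eqref{eq:sep} there are finitely many. Since $\gamma$ is not a closed geodesic, one of them contains a fundamental cycle. Thus $[\gamma]=t[\gamma_1]$, where $\gamma_1$ is a cycle or a trivial path, and $[\gamma_1]\neq0$. The previous paragraph excludes a trivial path. Repeating the argument gives cycles $\gamma_n$ with $[\gamma]=t^n[\gamma_n]$ for all $n$. This contradicts \eqref{eq:sep}.
\end{proof}

\begin{corollary}\label{cor:planar}
Let $Q$ be a quiver without loops embedded in the plane. Let $W$ be a linear combination of cycles, each of which is the boundary of a bounded region of the complement of $Q$. Then $W$ is rigid if and only if it is Jacobi-finite.
\end{corollary}
\begin{proof}
The potential is binomial, so rigidity implies Jacobi-finiteness. Conversely, let $W$ be Jacobi-finite, so that no cycle is persistent. We use the notation of Subsection \ref{subsec:reductions}. The surface of each component of $(Q^\circ,W^\circ)$ with non-zero potential is oriented by the plane. It has non-empty boundary, because the plane carries no non-zero $2$-cycle. So each component is a single arrow or a dimer model with boundary. These components are Jacobi-finite by Theorem \ref{thm:main} and Lemma \ref{lem:unpinch}(1), hence rigid by Theorem \ref{thm:dimer}.

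Sending each cycle of $Q^\circ$ to its class in $\Tr(Q,W)$, and all other paths to zero, defines a linear map on $\Tr(Q^\circ,W^\circ)$. So the cycles of $Q$ without breaks vanish in $\Tr(Q,W)$. A cycle with a break has a piece which is zero in $\PP^\circ$, by Lemma \ref{lem:unpinch}(2). So it vanishes in $\Tr(Q,W)$ too.
\end{proof}

\begin{remark}
A rigid reduced potential is non-degenerate \cite[Section 8]{DWZ08}, and over an algebraically closed field any two rigid potentials on a quiver are right equivalent \cite[Theorem 1.2]{HZ26}. So for the reduced potentials in Theorem \ref{thm:dimer} and Corollary \ref{cor:planar}, finite dimension alone implies non-degeneracy and, over such a field, uniqueness as a rigid potential.

Theorem \ref{thm:dimer} also shows that rigidity of a dimer model with boundary is decidable. We search in parallel for a closed geodesic and for an $N$ with $\m^N\subseteq J+\m^{N+1}$. Exactly one of the two searches succeeds.
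\end{remark}

\begin{example}
Closed geodesics exist even on a disc. Orient the square grid in the plane so that every square is a cycle, and divide by the translation by $(2,2)$. The staircases in the direction $(1,1)$ become cycles on a cylinder. Take three pairwise disjoint staircases, keep the annulus between the outer two, and close one of its ends with a single face. We obtain a dimer model on a disc. The middle staircase never runs along three sides of a square, so it is a closed geodesic. This dimer model is neither rigid nor Jacobi-finite.
\end{example}

\begin{remark}
Unlike Theorem \ref{thm:main}, the implication from (2) to (1) in Theorem \ref{thm:dimer} does not extend to all binomial potentials. The potential $(abc)^2$ on a $3$-cycle has a cone point. It is Jacobi-finite, but $abc$ is non-zero in its trace space. The potentials studied in \cite{La12} give such examples on closed surfaces.
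\end{remark}

\end{document}
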